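# A short proof of the semiclassical expansion for spins in a quantized electromagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Jager and Nourrigat proved an all-order semiclassical expansion for the Wick symbols of evolving observables in a model of nuclear magnetic resonance. Their proof builds a pseudodifferential calculus on Wiener spaces. We prove their full theorem from one elementary estimate for a triangular system of linear ordinary differential equations. The proof also shows that the expansion converges for every $h>0$, and that all its terms and remainders lie in one symbol class.

## 1. The model and the known result

### The model

Let $\mathcal Z=\{f\in L^2(\mathbb R^3;\mathbb C^3):k\cdot f(k)=0\text{ a.e.}\}$, with norm $|f|$. Inner products are antilinear in the first variable. With the real scalar product $X\cdot Y=\operatorname{Re}\langle X,Y\rangle$, this is the phase space called $H^2$ in [1]. Put $\omega(k)=|k|$ and $f_t=e^{it\omega}f$.

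Let $\mathcal F$ be the symmetric Fock space over $\mathcal Z$. Its vacuum is $\Omega$, and $\Phi(f)=(a(f)+a^*(f))/\sqrt2$ is the self-adjoint Segal field. The spin space is $E=(\mathbb C^2)^{\otimes N}$. Operators on $\mathcal F$ or $E$ are also regarded as operators on $\mathcal F\otimes E$.

The Hamiltonian is $H(h)=hK$, where

$$
K=K_0+\sum_\alpha\big(\beta_\alpha+\sqrt h\,\Phi(g_\alpha)\big)\sigma_\alpha,\qquad K_0=d\Gamma(\omega).
$$

The index is $\alpha=(\lambda,m)$, with $1\le\lambda\le N$ and $1\le m\le3$. Here $\sigma_\alpha$ is the $m$-th Pauli matrix of the spin located at $x_\lambda$, and $\beta_\alpha=\beta_m$ is a component of the constant magnetic field. The coupling functions are

$$
g_\alpha(k)=\frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{-ik\cdot x_\lambda}\,\frac{k\times e_m}{|k|},\qquad \chi\in\mathcal S(\mathbb R).
$$

Since $g_\alpha\in D(\omega^{-1/2})$, each $\Phi(g_\alpha)$ is infinitesimally $K_0$-bounded. Thus $K$ is self-adjoint on $D(K_0)$ by the Kato–Rellich theorem.

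The coherent states are

$$
\Psi_{X,h}=e^{-|X|^2/4h}\sum_{n\ge0}\frac{X^{\otimes n}}{(2h)^{n/2}\sqrt{n!}},\qquad X\in\mathcal Z .
$$

We consider observables

$$
A=\sqrt h\,\Phi(F)+S,\qquad F\in\mathcal Z,\quad S\in\mathcal L(E).
$$

Section 4 also treats the normalization $\Phi(F)+S$. The Wick symbol of $e^{itK}Ae^{-itK}$ is the matrix $A(t,X,h)\in\mathcal L(E)$ given by

$$
\langle\eta,A(t,X,h)\xi\rangle=\big\langle e^{-itK}(\Psi_{X,h}\otimes\eta),\,A\,e^{-itK}(\Psi_{X,h}\otimes\xi)\big\rangle. \tag{1}
$$

We will show that the right side is defined for every $X$.

### Symbol classes

Let $p$ be a continuous seminorm on the real space $\mathcal Z$. For a smooth function $f$ from $\mathcal Z$ to a Banach space, let $\|f\|_p\in[0,\infty]$ be the least $C$ such that

$$
\|d^mf(X)(Y_1,\dots,Y_m)\|\le C\,p(Y_1)\cdots p(Y_m)
$$

for all $m\ge0$ and all $X,Y_1,\dots,Y_m$. For a nonnegative quadratic form $Q$, the class $S(Q)$, written $S(H^2,Q)$ in [1], consists of the functions with finite norm $\|f\|_{\sqrt Q}$. Operators carry the operator norm unless stated otherwise.

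The Hamiltonian of the spins in the free classical field $X$ is the Hermitian matrix

$$
B(t,X)=\sum_\alpha\beta_\alpha\sigma_\alpha+L(t,X),\qquad L(t,X)=\sum_\alpha(g_{\alpha,t}\cdot X)\,\sigma_\alpha .
$$

Let $I_t$ be the interval between $0$ and $t$, and set

$$
Q_t(Y)=|t|\int_{I_t}\|L(s,Y)\|_{\rm HS}^2\,ds,\qquad p_t(Y)=\int_{I_t}\|L(s,Y)\|\,ds .
$$

The form $Q_t$ is that of [1]. By the Cauchy–Schwarz inequality, $p_t\le\sqrt{Q_t}$. Hence

$$
\|f\|_{S(4Q_t)}\le\|f\|_{2p_t}. \tag{2}
$$

### The known result

**Theorem A** (Amour–Jager–Nourrigat [1, Theorem 1.3]). *Let $F\in D(\omega^{-1/2})$. There are functions $A^{[j]}(t,\cdot)$, $j\ge0$, with values in $\mathcal L(E)$, such that:*

1. *$A(t,\cdot,h)$ is the sum of a linear function and an element of $S(4Q_t)$.*
2. *$A^{[0]}(t,\cdot)$ is the sum of a linear function and an element of $S(4Q_t)$.*
3. *$A^{[j]}(t,\cdot)\in S(16^{j+1}Q_t)$ for $j\ge1$.*
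4. *For every $M\ge0$,*
$$
A(t,X,h)=\sum_{j=0}^Mh^jA^{[j]}(t,X)+h^{M+1}R^{[M]}(t,X,h),
$$
*with $R^{[M]}(t,\cdot,h)\in S(16^{M+5}Q_t)$.*

*The norms in 2–4 are bounded uniformly for $t$ in a compact set and $h\in(0,1]$.*

The only proof I know is the original one [1, §§2–5]. It defines anti-Wick operators using Wiener measures and stochastic extensions, and inverts a heat operator to obtain a Wick quantization. It then uses a Beals characterization, a composition formula and a covariance theorem to compare the true evolution with a quantized formal solution. It also imports results from [2, 3, 4], including commutator estimates for the reduced propagator.

Related results include an all-order expansion of the Weyl symbol of that propagator [5] and the leading-order quasi-classical limit for spin-boson models [6].

## 2. What is new

We prove the following stronger statement directly. Put $c=\sqrt2\sum_\alpha|g_\alpha|$ and $\tau=c|t|$.

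**Theorem B.** *Let $F\in\mathcal Z$ and $S\in\mathcal L(E)$. There are smooth functions $C_j(t,\cdot):\mathcal Z\to\mathcal L(E)$, independent of $h$, such that for all $t\in\mathbb R$, $X\in\mathcal Z$ and $h>0$,*

$$
A(t,X,h)=(F_t\cdot X)I+\sum_{j\ge0}h^jC_j(t,X), \tag{3}
$$

*and*

$$
\|C_j(t,\cdot)\|_{2p_t}\le\gamma_j(t):=\frac{2j+1}{j!}\Big(\|S\|\,\tau^{2j}+\sqrt2\,j\,|F|\,\tau^{2j-1}\Big). \tag{4}
$$

*Here $\gamma_0=\|S\|$.*

Theorem A follows in a few lines (Section 4), with three improvements:

- The expansion converges for every $h>0$, with explicit bounds.
- The single class $S(4Q_t)$ replaces $S(16^{j+1}Q_t)$ and $S(16^{M+5}Q_t)$.
- The infrared condition on $F$ is not needed.

The idea is to expand the state rather than the observable. After the coherent state is translated to the vacuum, the term of order $h^{n/2}$ contains at most $n$ photons. It therefore solves an ordinary differential equation with bounded coefficients. One induction bounds all these terms and all their $X$-derivatives, and the symbol is a product of two series. No function has to be quantized.

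**Credit.** The translation is Hepp's method [7], known in quantum optics as Mollow's transformation [8]. Higher-order expansions by this method go back to Ginibre and Velo [9]; see [10, 11, 12] for recent versions in other models. The removal of half-integer powers by parity is familiar from that literature. Convergence of Dyson series for linear couplings is also well known; see for example [13]. The case $n=0$ of Lemma 1 corresponds to [1, Proposition 5.3] and is reproved here. The contribution of this paper is the joint estimate of Lemma 1 and the observation that it replaces the whole symbolic calculus.

## 3. Proof of Theorem B

### Two textbook facts

Besides the self-adjointness of $K$, we use two facts about Fock space; see [14, §X.7] and [15, §5.2.1].

*The number bound.* On the $n$-photon sector, $a^*(f)$ adds a photon and has norm $\sqrt{n+1}\,|f|$, while $a(f)$ removes one and has norm $\sqrt n\,|f|$. Let $\mathcal H_n\subset\mathcal F\otimes E$ be the sum of the sectors with $n,n-2,n-4,\dots$ photons, and let $\mathcal H_{-1}=\{0\}$. Then

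$$
\Phi(f):\mathcal H_{n-1}\to\mathcal H_n\quad\text{has norm at most }\sqrt{2n}\,|f|. \tag{5}
$$

Spin matrices preserve each $\mathcal H_n$, and $\mathcal H_k\perp\mathcal H_l$ when $k+l$ is odd.

*Translation and free evolution of fields.* The Weyl operator $W=\exp(-ih^{-1/2}\Phi(iX))$ satisfies $W\Omega=\Psi_{X,h}$. The identities

$$
W^*\Phi(f)W=\Phi(f)+h^{-1/2}f\cdot X,\qquad e^{itK_0}\Phi(f)e^{-itK_0}=\Phi(f_t)
$$

hold with equality of domains. So the unitary operator $T(t)=e^{-itK_0}W$ satisfies

$$
T(t)^*\sqrt h\,\Phi(f)\,T(t)=f_t\cdot X+\sqrt h\,\Phi(f_t). \tag{6}
$$

In particular, $T(t)$ transforms the interaction $K-K_0$ into $B(t,X)+\sqrt h\,V(t)$, where

$$
V(t)=\sum_\alpha\Phi(g_{\alpha,t})\,\sigma_\alpha .
$$

The operator $V(t)$ does not depend on $X$ or $h$. By (5), it maps $\mathcal H_{n-1}$ to $\mathcal H_n$ with norm at most $c\sqrt n$, and this map is norm continuous in $t$.

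### Step 1. A triangular system

Put $u_{-1}=0$. For $n\ge0$, define $u_n(t,X)\in\mathcal L(E,\mathcal H_n)$ by

$$
i\partial_tu_n=B(t,X)\,u_n+V(t)\,u_{n-1}, \tag{7}
$$

with $u_0(0,X)\xi=\Omega\otimes\xi$ and $u_n(0,X)=0$ for $n\ge1$.

The equations for $(u_0,\dots,u_n)$ form a linear system in a Banach space. Its coefficients are bounded operators, continuous in $(t,X)$ and affine in $X$. On bounded sets of $(t,X)$, the $m$-th $X$-differential of the $k$-th term of its Picard series is $O(k^mC^k/k!)$. So the solution exists for all $t$, is smooth in $X$, and (7) may be differentiated in $X$.

**Lemma 1.** *For all $n\ge0$ and $t\in\mathbb R$,*

$$
\|u_n(t,\cdot)\|_{p_t}\le\frac{(c|t|)^n}{\sqrt{n!}} .
$$

*Proof.* We take $t\ge0$. The case $t\le0$ is the same after the substitution $t\mapsto-t$.

Let $G(t,X)$ be the unitary matrix solving $i\partial_tG=BG$ with $G(0,X)=I$. If $iw'=Bw+r$, then $(G^*w)'=-iG^*r$. Hence

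$$
\|w(t)\|\le\|w(0)\|+\int_0^t\|r(s)\|\,ds. \tag{8}
$$

Fix directions $Y_1,\dots,Y_m$. For $J\subset\{1,\dots,m\}$, put

$$
D_J=\prod_{k\in J}\partial_{Y_k},\qquad b_{n,J}(t)=\frac{(ct)^n}{\sqrt{n!}}\prod_{k\in J}p_t(Y_k),\qquad b_{-1,J}=0 .
$$

We prove $\|D_Ju_n(t,X)\|\le b_{n,J}(t)$ by induction on $n+|J|$. At $t=0$ the two sides are equal: both are $1$ if $n=|J|=0$, and both are $0$ otherwise.

Since $B$ is affine in $X$ with linear part $L$, equation (7) gives

$$
i\partial_tD_Ju_n=B\,D_Ju_n+r,\qquad r=V(t)\,D_Ju_{n-1}+\sum_{k\in J}L(t,Y_k)\,D_{J\setminus\{k\}}u_n .
$$

If $n=|J|=0$, then $r=0$ and (8) gives the claim. Otherwise, the induction hypothesis and the product rule give

$$
\|r(t)\|\le c\sqrt n\;b_{n-1,J}(t)+\sum_{k\in J}\|L(t,Y_k)\|\;b_{n,J\setminus\{k\}}(t)=b_{n,J}'(t).
$$

Again (8) gives the claim. ∎

### Step 2. The system gives the exact evolution

By Lemma 1, the series $u=\sum_{n\ge0}h^{n/2}u_n$ converges absolutely in $\mathcal L(E,\mathcal F\otimes E)$ for every $h>0$.

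**Lemma 2.** *For all $t$, $X$, $h>0$ and $\xi\in E$,*

$$
e^{-itK}(\Psi_{X,h}\otimes\xi)=T(t)\,u(t,X)\,\xi .
$$

*Proof.* Take $\psi\in D(K)$ and put $\varphi(t)=T(t)^*e^{-itK}\psi$. We have $e^{-itK}\psi\in D(K)=D(K_0)$, so $\varphi$ is differentiable. By (6), $\varphi(t)$ lies in the domain of every $\Phi(g_{\alpha,t})$, and

$$
i\varphi'=(B+\sqrt h\,V)\varphi .
$$

By (7), the partial sum $w_n=\sum_{k\le n}h^{k/2}u_k\xi$ satisfies

$$
iw_n'=(B+\sqrt h\,V)w_n-h^{(n+1)/2}\,Vu_n\xi .
$$

The operator $B+\sqrt h\,V$ is symmetric on the common domain of the fields $\Phi(g_{\alpha,t})$, which contains both $\varphi(t)$ and $w_n(t)$. Therefore

$$
\Big|\frac d{dt}\langle\varphi,w_n\rangle\Big|=h^{(n+1)/2}\,|\langle\varphi,Vu_n\xi\rangle|\le h^{(n+1)/2}\,c\sqrt{n+1}\,\frac{(c|t|)^n}{\sqrt{n!}}\,\|\psi\|\,\|\xi\| .
$$

The right side tends to $0$ as $n\to\infty$, uniformly for bounded $t$. Thus $\langle\varphi,u\xi\rangle$ is constant in $t$, that is,

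$$
\big\langle\psi,\,e^{itK}T(t)u(t,X)\xi\big\rangle=\langle\psi,\Psi_{X,h}\otimes\xi\rangle .
$$

Since $D(K)$ is dense, the lemma follows. ∎

### Step 3. Multiply the series

By (5) and Lemma 1, $\sum_nh^{n/2}\|\Phi(F_t)u_n\|<\infty$. As $\Phi(F_t)$ is closed, the range of $u$ lies in its domain, and it may be applied term by term.

Lemma 2 and (6) now show that (1) is defined for every $X$. Lemma 2 also shows that $u^*u=I$. Hence

$$
A(t,X,h)=(F_t\cdot X)I+u^*\big(S+\sqrt h\,\Phi(F_t)\big)u=(F_t\cdot X)I+\sum_{k,l\ge0}h^{(k+l)/2}\,u_k^*v_l ,
$$

where

$$
v_l=Su_l+\Phi(F_t)u_{l-1}\in\mathcal L(E,\mathcal H_l).
$$

The double series converges absolutely. If $k+l$ is odd, then $\mathcal H_k\perp\mathcal H_l$, so $u_k^*v_l=0$. This proves (3) with

$$
C_j=\sum_{k+l=2j}u_k^*v_l . \tag{9}
$$

It remains to bound $C_j$. By (5) and Lemma 1,

$$
\|v_l\|_{p_t}\le\frac{\|S\|\,\tau^l+\sqrt2\,l\,|F|\,\tau^{l-1}}{\sqrt{l!}},
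$$

where the second term is absent for $l=0$. The Leibniz formula for an $m$-th derivative of a product has $2^m$ terms, so

$$
\|u_k^*v_l\|_{2p_t}\le\|u_k\|_{p_t}\|v_l\|_{p_t}.
$$

Finally, $k!\,l!\ge(j!)^2$ when $k+l=2j$. Therefore

$$
\|C_j\|_{2p_t}\le\frac1{j!}\sum_{l=0}^{2j}\Big(\|S\|\,\tau^{2j}+\sqrt2\,l\,|F|\,\tau^{2j-1}\Big)=\gamma_j(t).
$$

This proves Theorem B. ∎

## 4. Deduction of Theorem A

Set

$$
A^{[0]}=(F_t\cdot X)I+C_0,\qquad A^{[j]}=C_j\quad(j\ge1),\qquad R^{[M]}=\sum_{j>M}h^{j-M-1}C_j .
$$

The numbers $\gamma_j(t)$ are nondecreasing in $|t|$, and $\sum_jh^j\gamma_j(t)<\infty$ for every $h>0$. Since $p_t(Y)\le\tau|Y|$, the series $\sum_jh^jC_j$ converges uniformly on $\mathcal Z$ together with each of its differentials. Its sum is therefore smooth, and it lies in $S(4Q_t)$ by (2) and (4). This is statement 1.

For $|t|\le t_0$ and $0<h\le1$, the same bounds give

$$
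\|C_j(t,\cdot)\|_{S(4Q_t)}\le\gamma_j(t_0),\qquad \|R^{[M]}(t,\cdot,h)\|_{S(4Q_t)}\le\sum_{j>M}\gamma_j(t_0)<\infty .
$$

Enlarging $Q$ does not increase the norm of $S(Q)$, so statements 2–4 follow. ∎

### Agreement with the conventions of [1]

**Normalization of the field.** In [1] the observable is displayed as $\Phi(F)+S$, while the leading coefficient and the applications there use $\sqrt h\,\Phi(F)+S$. Our proof covers both. Split (9) as $C_j=C_j^S+C_j^F$ according to the two terms of $v_l$, and note that $C_0^F=0$. By linearity, the evolved symbol of $\Phi(F)+S$ is

$$
h^{-1/2}(F_t\cdot X)I+\sum_{j\ge0}h^j\big(C_j^S+\sqrt h\,C_{j+1}^F\big).
$$

For $h\le1$, the $j$-th bracket has norm at most $\gamma_j+\gamma_{j+1}$ in $S(4Q_t)$. Statements 1–4 follow as above, with these brackets in place of $C_j$. The coefficients now depend on $h$. This is unavoidable, since the symbol at $t=0$ is $h^{-1/2}(F\cdot X)I+S$.

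**Definition of the symbol.** In [1] the evolved observable is first defined on $D(K)$ and then extended as a Segal field plus a bounded operator. For $X\in D(\omega)$ we have $\Psi_{X,h}\otimes\xi\in D(K)$, so the symbol of that extension is (1). Both symbols are continuous in $X$, and $D(\omega)$ is dense. Hence they agree everywhere.

**Matrix norm.** Measuring the values of symbols in the Hilbert–Schmidt norm multiplies the norm bounds by at most $2^{N/2}$ and leaves the classes unchanged.

**The coefficients.** The $h$-independent coefficients of an asymptotic expansion are unique, so (9) gives the same quantum corrections as Theorem A. In particular, $u_0\xi=\Omega\otimes G\xi$ and $C_0=G^*SG$. For the spin components $\mathbf S_m=G^*\sigma_{(\lambda,m)}G$, the Pauli relations give the Bloch equation

$$
\partial_t\mathbf S=2\,\mathbf b\times\mathbf S,\qquad \mathbf b_m=\beta_m+g_{(\lambda,m),t}\cdot X .
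$$

## References

1. L. Amour, L. Jager, J. Nourrigat, *Infinite dimensional semiclassical analysis and applications to a model in NMR*, arXiv:1705.07097; published version in J. Math. Phys. 60 (2019). Numbering follows the arXiv text.
2. L. Amour, L. Jager, J. Nourrigat, *On bounded Weyl pseudodifferential operators in Wiener spaces*, J. Funct. Anal. 269 (2015); arXiv:1412.1577.
3. L. Jager, *Stochastic extensions of symbols in Wiener spaces and heat operator*, arXiv:1607.02253.
4. L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in Wiener spaces and in QED*, arXiv:1610.06379.
5. L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in QED I. The unitary group*, J. Math. Phys. 58 (2017); arXiv:1510.05293.
6. M. Correggi, M. Falconi, M. Merkli, *Quasi-classical spin-boson models*, arXiv:2209.06477.
7. K. Hepp, *The classical limit for quantum mechanical correlation functions*, Comm. Math. Phys. 35 (1974), 265–277.
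8. B. R. Mollow, *Pure-state analysis of resonant light scattering: radiative damping, saturation, and multiphoton effects*, Phys. Rev. A 12 (1975), 1919.
9. J. Ginibre, G. Velo, *The classical field limit of non-relativistic bosons. II. Asymptotic expansions for general potentials*, Ann. Inst. H. Poincaré A 33 (1980), 363–394.
10. L. Boßmann, S. Petrat, P. Pickl, A. Soffer, *Beyond Bogoliubov dynamics*, Pure Appl. Anal. 3 (2021), 677–726.
11. M. Falconi, N. Leopold, D. Mitrouskas, S. Petrat, *Bogoliubov dynamics and higher-order corrections for the regularized Nelson model*, arXiv:2110.00458.
12. Z. Ammari, J. Malartre, M. Zerzeri, *Higher-order approximation of coherent state dynamics in self-interacting quantum field theories*, arXiv:2603.06026.
13. W. De Roeck, A. Kupiainen, *'Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion*, arXiv:1005.1080.
14. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
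15. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.
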